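\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newcommand{\pf}{\noindent{\it Proof.\ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}

\title{{\sc Quasi-expectations and similarity orbits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a von Neumann algebra and $\Phi$ a completely bounded bimodule
projection of $M$ onto a unital subalgebra $B$, which is not assumed to be
self-adjoint. It is proved that, if $\Phi$ is normal and faithful, then
$gBg^{-1}$ is a von Neumann subalgebra for some invertible $g\in M$ with
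$\|g\|\,\|g^{-1}\|\le(1+\|\Phi\|_{cb}^2/4)^2$. For $\sigma$-finite $M$, the
algebras $B$ which arise in this way are exactly the ranges of the points of
the similarity orbits of faithful normal conditional expectations. Without
normality or faithfulness, $B$ is still similar to a von Neumann algebra
whenever it is weak$^*$ closed. On an arbitrary C$^*$-algebra, the range of
such a projection has a bidual isomorphic to a von Neumann algebra. No
hypothesis of amenability, type or index is made. As an application,
Connes-amenable dual operator algebras are similar to injective von Neumann
algebras.
\end{abstract}

\section{Introduction.}

Fix a von Neumann algebra $M$. Write $G_M$ for its invertible group and
${\cal E}(M)$ for the set of its faithful normal conditional expectations.
An element $g\in G_M$ transforms a bounded linear map $T:M\to M$ into
$$
L_g(T):x\longmapsto g\,T(g^{-1}xg)\,g^{-1}.
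$$
For $E\in{\cal E}(M)$, Argerami and Stojanoff \cite{AS} proved that the
similarity orbit
$$
{\cal S}(E)=\{L_g(E):g\in G_M\}
$$
is a complex analytic homogeneous space, and they determined when all these
orbits are reductive. Belti\c t\u a and Gal\'e \cite{BG} later identified
${\cal S}(E)$ as a complexification of the unitary orbit of $E$.

A point $\Phi$ of ${\cal S}(E)$ is in general not positive, and its range is
not self-adjoint. What survives is that $\Phi$ is a completely bounded
projection onto a unital subalgebra $B$, and that
\begin{equation}\label{bimod}
\Phi(axb)=a\,\Phi(x)\,b,\qquad a,b\in B,\ x\in M .
\end{equation}
We call any map with these properties a {\it quasi-expectation}. The notion
makes no reference to the involution. Its geometric meaning is that
$\ker\Phi$ is a complement of $B$ invariant under conjugation by $G_B$, that
is, a horizontal space for a reductive structure on $G_M/G_B$. It is natural
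to ask whether there are subalgebras of this kind other than those which the
orbits ${\cal S}(E)$ provide.

\bigskip
We show that an involution is always present. Let $\Phi$ be a
quasi-expectation with range $B$.
\begin{enumerate}
\item If $\Phi$ is normal and faithful, then $B$ is conjugate under $G_M$ to
a von Neumann subalgebra of $M$, with a bound which depends only on
$\|\Phi\|_{cb}$ (Theorem \ref{main}).
\item If in addition $M$ is $\sigma$-finite, then $B$ is the range of a point
of ${\cal S}(E)$ for some $E\in{\cal E}(M)$ (Theorem \ref{orbits}).
\item If $\Phi$ is any quasi-expectation on a unital C$^*$-algebra, then
$B^{**}$ is isomorphic to a von Neumann algebra. If $B$ is also weak$^*$
closed in some $B(H)$, it is similar to a von Neumann algebra (Theorem
\ref{general}).
\end{enumerate}
Faithfulness cannot be omitted in the first statement (Example
\ref{examples}).

\bigskip
Quasi-expectations were introduced by Bunce and Paschke \cite{BP} for
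{\it self-adjoint} $B$. For such $B$, their work and that of Christensen and
Sinclair \cite{CS} and Pisier \cite{Pi} replace a quasi-expectation by a
conditional expectation. The similarity theorems of Haagerup \cite{Ha} and of
\cite{OA} likewise start from an algebra already known to be a
C$^*$-algebra. In our problem the involution has to be constructed. For
$M=M_n({\mathbb C})$ the statement is an associative counterpart of Mostow's
theorem on self-adjoint groups \cite{Mo}. A counterpart at finite index is
the theorem of Giorgetti, Yuan and Zhao \cite{GYZ} on separable algebras in
tensor C$^*$-categories.

The closest infinite dimensional results concern Gifford's conjecture
\cite{Gi}. It predicts that a weak$^*$ closed algebra $A\subseteq B(H)$ is
similar to a von Neumann algebra if every invariant subspace of its infinite
ampliation has an invariant complement. Gifford treated algebras of compact
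operators. Marcoux and Popov \cite{MP} proved that abelian algebras with the
total reduction property, in particular abelian amenable operator algebras,
are similar to C$^*$-algebras. Without commutativity this fails in the norm
closed setting \cite{CFO}. Roydor \cite{Ro} proposed a dual version of the
amenable problem, and proved it for algebras close to an injective von
Neumann algebra. The case $M=B(H)$ of our theorem settles the problem for all
Connes-amenable dual operator algebras (Corollary \ref{connes}). For general
$M$ the algebra $B$ need not be amenable in any sense, and no invariant mean
or virtual diagonal is available.

\bigskip
Section 2 extracts from $\Phi$ a substitute for spectral cut-offs in $B$.
They come from projections onto graphs, a device taken from \cite{Gi} and
\cite{MP}.

In section 3 the similarity $g$ is chosen. We average by the maps
$x\mapsto\sum c_i^*xc_i$ with $c_i\in B$ and select a minimal invariant cone.
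Averaging by columns goes back to \cite{CS}, and minimality arguments of this
kind are used by Hamana \cite{Hm} and Marrakchi \cite{Ma}. The outcome is that
$gBg^{-1}$ has many approximately isometric columns.

In section 4 a Newton iteration shows that such columns can be found inside
any nonzero right ideal, up to a central projection. This replaces the
comparison theory of projections, which is not yet available in $B$.

In section 5 we prove that a failure of self-adjointness would add a fixed
amount to a bounded quantity each time one of these columns is applied. The
idea is that a bounded martingale has small increments; compare the use of
noncommutative Poisson boundaries in \cite{DP}. The theorems follow.

\section{Quasi-expectations.}

\begin{definition}\rm
A {\bf quasi-expectation} on a unital C$^*$-algebra $C$ is a completely
bounded idempotent $\Phi:C\to C$ whose range $B$ is a subalgebra containing
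$1$, and which satisfies (\ref{bimod}). It is {\bf faithful} if $\ker\Phi$
contains no nonzero right ideal, that is, if $\Phi(xC)=0$ implies $x=0$. On a
von Neumann algebra, it is {\bf normal} if it is weak$^*$ continuous.
\end{definition}

For conditional expectations this is the usual faithfulness, by the
Cauchy--Schwarz inequality. All three notions are preserved by the action
$L$.

From here to the end of subsection 5.1, $\Phi$ is a normal quasi-expectation
on $M$ and $K=\|\Phi\|_{cb}\ge1$. Its range $B=\ker({\rm id}-\Phi)$ is
weak$^*$ closed. We let $M$ act in standard form on $H$, so that every normal
positive functional is a vector functional. The map
$$
\Gamma(x)=\Phi(x^*)^*
$$
is a normal quasi-expectation with range $B^*=\{b^*:b\in B\}$, and
$\|\Gamma\|_{cb}=K$.

A {\it column} is a finite family $c=(c_i)$ in $M$, regarded as a column
matrix. It is {\it over $B$} if all its entries lie in $B$. We write
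$c^*xc=\sum c_i^*xc_i$. If $a$ and $c$ are columns, $ac$ is the column with
entries $a_jc_i$. Likewise $a\zeta=(a_j\zeta_i)$ for $\zeta=(\zeta_i)\in H^k$.
Elements of $M$ are columns of length one, and linear maps are applied entry
by entry.

\begin{lemma}\label{dilation}
Let $T:M\to M$ be normal and completely bounded.
\begin{enumerate}
\item There are a normal unital $*$-representation $\pi$ of $M$ on a Hilbert
space ${\cal L}$ and operators $V:H\to{\cal L}$, $R:{\cal L}\to H$, of norm at
most $\|T\|_{cb}^{1/2}$, such that $T(x)=R\pi(x)V$.
\item For each unit vector $\eta\in H$ there is a normal positive functional
$\rho$ with $\rho(1)\le\|T\|_{cb}^2$ and $\|T(c)\eta\|^2\le\rho(c^*c)$ for all
columns $c$.
\item If $T=\Phi$, one can also arrange that $RV=1$, $Vb=\pi(b)V$ and
$R\pi(b)=bR$ for $b\in B$.
\end{enumerate}
\end{lemma}
\pf
Apart from normality, item 1 is the factorization theorem for completely
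bounded maps \cite[Theorem 8.4]{Pa}. Restrict $\pi$ to the closed span of
$\pi(M)VH$, and then compress to the closed span of $\pi(M)R^*H$. After this
both sets are total in ${\cal L}$. The coefficients
$$
x\longmapsto\langle\pi(x)\pi(u)V\xi,\pi(v)R^*\eta\rangle
=\langle T(v^*xu)\xi,\eta\rangle
$$
are normal, so $\pi$ is normal. For item 2 take
$\rho(x)=\|R\|^2\langle\pi(x)V\eta,V\eta\rangle$. If $T=\Phi$, then
$RV=\Phi(1)=1$, and (\ref{bimod}) gives
$$
R\pi(x)(Vb-\pi(b)V)=0,\qquad (bR-R\pi(b))\pi(x)V=0\qquad(x\in M).
$$
Item 3 follows by totality.\qed

\begin{lemma}\label{cutoff}
Let $Q$ be a weak$^*$ limit of elements $c_\lambda^*c_\lambda$, with
$c_\lambda$ columns over $B$. Let $t>0$ and $\alpha=\Phi((1+t^2Q)^{-1})\in B$.
Then
$$
\|1-\alpha\|\le K,\qquad \alpha^*Q\alpha\le\frac{K^2}{4t^2},\qquad
(1-\alpha)^*(1-\alpha)\le\frac{K^2t^2}{4}\,Q .
$$
If $Q=c^*c$ for a column $c$ over $B$, then $1-\alpha=\beta c$, where $\beta$
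is a row over $B$ with $\|\beta\|\le Kt/2$.
\end{lemma}
\pf
Put $s=(1+t^2Q)^{-1}$. Then $\|sQs\|\le1/(4t^2)$ and $1-\alpha=\Phi(t^2sQ)$,
so $\|1-\alpha\|\le K$. Let $\eta$ be a unit vector. Since
$c_\lambda\alpha=\Phi(c_\lambda s)$, Lemma \ref{dilation} gives
$$
\langle Q\alpha\eta,\alpha\eta\rangle=\lim\|\Phi(c_\lambda s)\eta\|^2
\le\lim\rho(sc_\lambda^*c_\lambda s)\le K^2/(4t^2).
$$
The rows $\beta_\lambda=t^2\Phi(sc_\lambda^*)$ satisfy
$\beta_\lambda c_\lambda=t^2\Phi(sc_\lambda^*c_\lambda)\to1-\alpha$ weak$^*$.
Since $\beta_\lambda^*=t^2\Gamma(c_\lambda s)$, the same estimate for $\Gamma$
gives $\limsup\|\beta_\lambda^*\eta\|\le Kt/2$. Hence
$$
|\langle(1-\alpha)\xi,\eta\rangle|
=\lim|\langle c_\lambda\xi,\beta_\lambda^*\eta\rangle|
\le(Kt/2)\,\langle Q\xi,\xi\rangle^{1/2},\qquad\xi\in H .
$$
This is the third inequality. The last assertion is the case of a constant
net.\qed

\begin{corollary}\label{ideals}
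Every weak$^*$ closed two-sided ideal $J$ of $B$ has an identity, which is a
central idempotent of $B$.
\end{corollary}
\pf
Let $c$ be a column with entries in $J$, and apply Lemma \ref{cutoff} to
$c^*c$. The element $u=1-\alpha=\beta c$ lies in $J$, with $\|u\|\le K$ and
$\|c-cu\|\le K/(2t)$. So $J$ has a bounded right approximate identity, and a
weak$^*$ cluster point of it is a right identity. The same argument for
$\Gamma$ and $J^*$ gives a left identity of $J$. The two coincide; call this
element $u$. For $b\in B$ we have $bu=ubu=ub$.\qed

\section{Balanced quasi-expectations.}

Give the bounded linear maps on $M$ the topology of pointwise weak$^*$
convergence. Let $\Sigma$ be the closure of the set of maps
$$
{\rm Ad}_c:x\longmapsto c^*xc,\qquad c\mbox{ a column over }B .
$$
It is a convex cone of positive maps, so $\|\Theta\|=\|\Theta(1)\|$ for
$\Theta\in\Sigma$. Therefore the sets $\{\Theta\in\Sigma:\Theta(1)\le r\}$ are
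compact. Moreover $\Sigma$ is closed under composition. Indeed,
${\rm Ad}_c\circ{\rm Ad}_a={\rm Ad}_{ac}$; the map
$\Theta\mapsto{\rm Ad}_c\circ\Theta$ is continuous; and so is
$\Theta\mapsto\Theta\circ\Theta'$ for every fixed $\Theta'$. For $Q\ge0$ we
write
$$
\Sigma Q=\{\Theta(Q):\Theta\in\Sigma\}.
$$
Lemma \ref{cutoff} applies to every $Q\in\Sigma1$. Put $\mu=1+K^2/4$.

\begin{lemma}\label{normalize}
If $Q\in\Sigma1$ is invertible, there is $\Theta\in\Sigma$ with
$1\le\Theta(Q)\le\mu^4$.
\end{lemma}
\pf
After scaling, $1\le Q\le\kappa$ for some $\kappa$. Take $\alpha$ as in Lemma
\ref{cutoff} with $t=\kappa^{-1/4}$, and put
$$
Q'=\mu\,(\alpha^*Q\alpha+t^2Q)\in\Sigma Q .
$$
Then $Q'\le\mu^2\sqrt\kappa$. For $\xi\in H$, by the Cauchy--Schwarz
inequality,
$$
\|\xi\|\le\|\alpha\xi\|+\|(1-\alpha)\xi\|
\le\|Q^{1/2}\alpha\xi\|+\frac K2\,t\,\|Q^{1/2}\xi\|
\le\langle Q'\xi,\xi\rangle^{1/2}.
$$
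So $1\le Q'\le\mu^2\sqrt\kappa$. Repeating the step gives $\Theta_n\in\Sigma$
with $1\le\Theta_n(Q)\le\kappa_n$, where $\kappa_{n+1}=\mu^2\sqrt{\kappa_n}$.
We have $\kappa_n\to\mu^4$ and $\Theta_n(1)\le\Theta_n(Q)$. Any cluster point
of $(\Theta_n)$ will do.\qed

\begin{definition}\rm
We say that $\Phi$ is {\bf balanced} if for every invertible $Q\in\Sigma1$
there is $\Theta\in\Sigma$ with $\Theta(Q)=1$.
\end{definition}

\begin{proposition}\label{balance}
There is a positive $g\in G_M$ with $\|g\|\,\|g^{-1}\|\le\mu^2$ such that
$L_g(\Phi)$ is balanced.
\end{proposition}
\pf
For $Q\in\Sigma1$ with $1\le Q\le\mu^4$, let
$$
{\cal P}_Q=\{Q'\in\Sigma Q:1\le Q'\le\mu^4\}.
$$
This set contains $Q$. It is weak$^*$ compact, being the image of the compact
set $\{\Theta\in\Sigma:1\le\Theta(Q)\le\mu^4\}$. If $Q'\in{\cal P}_Q$, then
${\cal P}_{Q'}\subseteq{\cal P}_Q$. By compactness and Zorn's lemma, one of
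these sets, say ${\cal P}_P$, is minimal.

Let $Q\in\Sigma P$ be invertible. By Lemma \ref{normalize} there is
$Q'\in\Sigma Q\cap{\cal P}_P$. Minimality gives ${\cal P}_{Q'}={\cal P}_P$.
Hence
\begin{equation}\label{return}
P\in\Sigma Q\quad\mbox{ for every invertible }Q\in\Sigma P .
\end{equation}
Put $g=P^{1/2}$. The range of $L_g(\Phi)$ is $gBg^{-1}$, and the cone
associated with it consists of the maps $x\mapsto g^{-1}\Theta(gxg)g^{-1}$,
$\Theta\in\Sigma$. So (\ref{return}) says exactly that $L_g(\Phi)$ is
balanced.\qed

\begin{lemma}\label{central}
If $\Phi$ is balanced, every central idempotent $e$ of $B$ is self-adjoint.
\end{lemma}
\pf
Every $\Theta\in\Sigma$ satisfies $\Theta(xe)=\Theta(x)e$ and
$\Theta(e^*x)=e^*\Theta(x)$. The element $Q=e^*e+(1-e)^*(1-e)$ is invertible,
lies in $\Sigma1$, and satisfies $e^*Q=Qe$. Apply to this equation a
$\Theta\in\Sigma$ with $\Theta(Q)=1$.\qed

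\section{Central supports.}

In a von Neumann algebra, every nonzero element $b$ admits elements $c_i$ such
that $\sum c_i^*c_i$ is bounded and $\sum c_i^*b^*bc_i$ is a nonzero central
projection. We need this fact for $B$, although we do not yet know that $B$
has any nontrivial idempotent. The following lemma turns an approximate
annihilation into an exact one.

\begin{lemma}\label{newton}
There is $\delta>0$, depending only on $K$, with the following property. Let
$b\in B$ and $\xi,\zeta\in H$ satisfy $\|\xi\|=1$, $\|\zeta\|\le\delta$ and
\begin{equation}\label{small}
\|bc\xi\|\le\|c\zeta\|\quad\mbox{ for all }c\in B .
\end{equation}
Then there are $b'\in B$ and $\xi'\in H$ with
$$
\|b-b'\|\le1/2,\qquad\|\xi-\xi'\|\le1/2,\qquad b'B\xi'=0 .
$$
\end{lemma}
\pf
Call a pair $(b,\xi)\in B\times H$ {\it $\eps$-small} if (\ref{small}) holds
for some $\zeta$ with $\|\zeta\|\le\eps$. We first show how to improve such a
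pair.

Write $\Phi(x)=R\pi(x)V$ as in item 3 of Lemma \ref{dilation}. Let ${\cal G}$
be the closure in ${\cal L}\oplus{\cal L}$ of
$$
\{(\pi(x)V\xi,\ \eps^{-1/2}\pi(x)V\zeta):x\in M\}.
$$
Taking $c=\Phi(x)$ in (\ref{small}), we obtain
\begin{equation}\label{graph}
\|bRv\|\le K^{1/2}\eps^{1/2}\|w\|\quad\mbox{ for }(v,w)\in{\cal G}.
\end{equation}
The orthogonal projection onto ${\cal G}$ is a matrix $[p_{ij}]$ with entries
in $\pi(M)'$. Therefore $s=Rp_{11}V$ commutes with $B$, and $\|s\|\le K$.
Apply (\ref{graph}) to the vectors $(p_{11}V\eta,p_{21}V\eta)$, $\eta\in H$.
Note also that $V\xi=p_{11}V\xi+\eps^{-1/2}p_{12}V\zeta$ and $RV=1$. This
gives
$$
\|bs\|\le K\eps^{1/2},\qquad\|\xi-s\xi\|\le K\eps^{1/2}.
$$
Next apply Lemma \ref{cutoff} to $b^*b$ with $t=\eps^{-1/4}$. The element
$u=1-\alpha=\beta b$ of $B$ satisfies
$$
\|u\|\le K,\qquad\|b-bu\|\le K\eps^{1/4},\qquad
\|us\|\le\|\beta\|\,\|bs\|\le K^2\eps^{1/4}.
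$$
Put $b_1=bu^6$ and $\xi_1=s^7\xi$. Telescoping gives
\begin{equation}\label{step}
\|b-b_1\|\le6K^6\eps^{1/4},\qquad\|\xi-\xi_1\|\le7K^7\eps^{1/2}.
\end{equation}
Since $s$ commutes with $B$, for $c\in B$ we have
$$
\|b_1c\xi_1\|=\|(bs)(us)^6c\xi\|\le K^{13}\eps^2\|c\xi\| .
$$
So $(b_1,\xi_1)$ is $K^{13}\eps^2\|\xi\|$-small.

Now choose $\delta$ so that
$$
4K^{13}\delta\le1\quad\mbox{ and }\quad
\sum_{n\ge0}7K^7(2^{-n}\delta)^{1/4}\le1/2 .
$$
Starting from the given pair, induction produces pairs $(b_n,\xi_n)$ which are
$2^{-n}\delta$-small, with $\|\xi_n\|\le2$. By (\ref{step}) they converge in
norm to a pair $(b',\xi')$ within the stated distances. Finally
$\|b_nc\xi_n\|\le2^{-n}\delta\|c\|$, so $b'c\xi'=0$ for every $c\in B$.\qed

\begin{proposition}\label{support}
Let $\Phi$ be balanced, and let $b,y\in B$ with $b\ne0$. Then there are a
nonzero central projection $e$ of $B$ and $\Theta\in\Sigma$ such that
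$$
\Theta\big(b^*(1+y^*y)\,b\big)=e .
$$
\end{proposition}
\pf
We may assume that $\|b\|=1$. Take a maximal orthogonal family of nonzero
central projections $f_i$ of $B$ with $\|bf_i\|\le1/2$. Then
$\|b\sum f_i\|\le1/2$, so the central projection $e=1-\sum f_i$ of $B$ is not
zero. By maximality, no nonzero central projection $f\le e$ of $B$ satisfies
$\|bf\|\le1/2$.

We claim that $\Theta_0(b^*b)\ge e$ for some $\Theta_0\in\Sigma$. Consider the
convex cone
$$
{\cal D}=\{(u,v)\in M_{sa}\oplus M_{sa}:\ u\le\Theta(b^*b)\mbox{ and }
\Theta(1)\le v\mbox{ for some }\Theta\in\Sigma\}.
$$
On a bounded part of ${\cal D}$ the maps $\Theta$ range in a compact set. So
${\cal D}$ is weak$^*$ closed, by the Krein--\v Smulian theorem. Let $\delta$
be as in Lemma \ref{newton}. If the claim fails, then
$(e,\delta^{-2})\notin{\cal D}$. Hence there are normal hermitian functionals
$\rho_1,\rho_2$ with
$$
\rho_1(u)\le\rho_2(v)\ \mbox{ on }{\cal D},\qquad
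\rho_1(e)>\delta^{-2}\rho_2(1).
$$
Both are positive, since ${\cal D}$ contains $(-M_+)\times M_+$. Normalize so
that $\rho_1(e)=1$, and represent $\rho_1$ and $\rho_2$ by vectors $\xi_0$ and
$\zeta$. Then $\xi=e\xi_0$ is a unit vector and $\|\zeta\|<\delta$. For
$c\in B$, the choice $\Theta={\rm Ad}_{ce}$ gives
$$
\|bc\xi\|\le\|ce\zeta\|\le\|c\zeta\| .
$$
Take $b'$ and $\xi'$ from Lemma \ref{newton}. The set
$J=\{a\in B:aB\xi'=0\}$ is a weak$^*$ closed two-sided ideal containing $b'$.
By Corollary \ref{ideals} and Lemma \ref{central}, its identity is $1-f$ for a
central projection $f$ of $B$. Thus $b'f=0$ and $f\xi'=\xi'$. It follows that
$\|bfe\|\le\|b-b'\|\le1/2$. Also $fe\ne0$, because $fe\xi'=e\xi'$ is within
$1/2$ of the unit vector $\xi$. This contradicts the choice of $e$ and proves
the claim.

Put $Q_0=b^*(1+y^*y)b$. The element $Q=\Theta_0(Q_0)+1-e$ lies in $\Sigma1$,
and $Q\ge1$. Since $\Phi$ is balanced, $\Theta_1(Q)=1$ for some
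$\Theta_1\in\Sigma$. As $\Theta_1(1-e)e=0$, the map
$\Theta={\rm Ad}_e\circ\Theta_1\circ\Theta_0$ satisfies $\Theta(Q_0)=e$.\qed

\section{The range of a quasi-expectation.}

\subsection{The normal case.}

If $a$ is a column over $B$ with $a^*a=1$, then $a^*\Gamma(ac)=\Gamma(c)$. So
$a\Gamma(c)$ is the orthogonal projection of $\Gamma(ac)$ onto the range of
$a$, and $\Gamma(ac)$ is at least as long as $\Gamma(c)$. When $\Gamma(c)$ is
almost as long as possible, the two must almost agree. The next lemma makes
this precise for approximate isometries.

\begin{lemma}\label{increments}
Let $\rho$ be a normal positive functional on $M$, let $\eps>0$, and let
${\cal W}_0$ be a weak$^*$ open neighborhood of $1$. There is a column $c$ over
$B$, with $c^*c\in{\cal W}_0$, which has the following property. For every net
$(a_\lambda)$ of columns over $B$ with $a_\lambda^*a_\lambda\to1$ weak$^*$,
the columns
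$$
d_\lambda=\Gamma(a_\lambda c)-a_\lambda\Gamma(c)
$$
satisfy $\limsup\rho(d_\lambda^*d_\lambda)\le\eps$.
\end{lemma}
\pf
Write $p(c)=\rho(\Gamma(c)^*\Gamma(c))$, and let
$$
\gamma=\inf_{\cal W}\ \sup\{p(c):c\mbox{ a column over }B,\
c^*c\in{\cal W}\},
$$
where ${\cal W}$ runs over the weak$^*$ open neighborhoods of $1$. By Lemma
\ref{dilation}, $p(c)\le\rho'(c^*c)$ for some normal positive functional
$\rho'$. So $\gamma$ is finite. Choose ${\cal W}\subseteq{\cal W}_0$ on which
the supremum is at most $\gamma+\eps/2$. Then choose $c$ with
$c^*c\in{\cal W}$ and $p(c)\ge\gamma-\eps/2$.

Since $\Gamma$ is a left $B^*$-module map,
$$
\rho(d_\lambda^*d_\lambda)=p(a_\lambda c)
-2\,{\rm Re}\,\rho\big(\Gamma(c)^*\Gamma(a_\lambda^*a_\lambda c)\big)
+\rho\big(\Gamma(c)^*a_\lambda^*a_\lambda\Gamma(c)\big).
$$
By normality, the last two terms tend to $-2p(c)$ and $p(c)$. Also
$(a_\lambda c)^*(a_\lambda c)\to c^*c\in{\cal W}$, so eventually
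$p(a_\lambda c)\le\gamma+\eps/2$. The assertion follows.\qed

\begin{proposition}\label{mult}
If $\Phi$ is balanced, then
$$
\Phi(y^*x)=\Phi(y^*)\,\Phi(x)\quad\mbox{ for all }y\in B,\ x\in M .
$$
\end{proposition}
\pf
Fix $y\in B$ and put $z=y-\Gamma(y)$. Taking adjoints, we must show that
$\Gamma(xz)=0$ for every $x\in M$. Suppose that, for some $x$,
$$
b=\Gamma(xz)^*\in B
$$
is not zero. Take $e$ and $\Theta$ from Proposition \ref{support}, and a net
$(n_\lambda)$ of columns over $B$ with ${\rm Ad}_{n_\lambda}\to\Theta$. Let
$a_\lambda$ be the column obtained by stacking
$$
bn_\lambda,\qquad ybn_\lambda,\qquad1-e .
$$
Then $a_\lambda^*a_\lambda\to e+(1-e)=1$ weak$^*$.

Let $c$ be any column over $B$. The first two blocks of
$d_\lambda=\Gamma(a_\lambda c)-a_\lambda\Gamma(c)$ are
$$
d_\lambda'=v_\lambda-bn_\lambda\Gamma(c),\qquad
d_\lambda''=\Gamma(ybn_\lambda c)-ybn_\lambda\Gamma(c),
$$
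where $v_\lambda=\Gamma(bn_\lambda c)$ is a column over $B^*$. Thus
$d_\lambda''-yd_\lambda'=\Gamma(ybn_\lambda c)-yv_\lambda$. Since $\Gamma$ is
a right $B^*$-module projection,
$$
({\rm id}-\Gamma)(d_\lambda''-yd_\lambda')=-zv_\lambda
\quad\mbox{ and }\quad\Gamma(xzv_\lambda)=b^*v_\lambda .
$$
Define normal completely bounded maps on $M$ by
$$
T(w)=\Gamma\big(x(w-\Gamma(w))\big),\qquad T'(w)=T(yw)-b^*w .
$$
The last two identities say that $b^*v_\lambda=T(yd_\lambda')-T(d_\lambda'')$.
Therefore
\begin{equation}\label{key}
b^*b\,n_\lambda\Gamma(c)=b^*v_\lambda-b^*d_\lambda'
=T'(d_\lambda')-T(d_\lambda'').
\end{equation}

Fix a unit vector $\eta\in eH$. By Lemma \ref{dilation} there is a normal
positive functional $\rho$ such that $\|T(w)\eta\|^2$ and $\|T'(w)\eta\|^2$ are
at most $\rho(w^*w)$ for all columns $w$. Given $\eps>0$, choose $c$ by Lemma
\ref{increments} for this $\rho$ and for
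$$
{\cal W}_0=\{w\in M:\ |\langle\Gamma(w)\eta,\eta\rangle|>1/2,\
|\langle w\eta,\eta\rangle|<4\}.
$$
Put $\zeta=\Gamma(c)\eta$. We have
$\langle\zeta,c\eta\rangle=\langle\Gamma(c^*c)\eta,\eta\rangle$ and
$\|c\eta\|<2$, so
\begin{equation}\label{lower}
\|\zeta\|\ge1/4 .
\end{equation}
By (\ref{key}) and the choice of $c$,
$$
\limsup\|b^*b\,n_\lambda\zeta\|\le\sqrt{2\eps}.
$$
The projection $e$ commutes with $B^*$, so $e\zeta=\zeta$. Since
$e\le(1+\|y\|^2)\,\Theta(b^*b)$, we get
$$
\frac{\|\zeta\|^2}{1+\|y\|^2}\le\lim\|bn_\lambda\zeta\|^2
\le\limsup\|b^*b\,n_\lambda\zeta\|\,\|n_\lambda\zeta\|
\le\sqrt{2\eps}\,\|\Theta\|^{1/2}\|\zeta\| .
$$
Neither $y$ nor $\Theta$ depends on $\eps$. For small $\eps$ this contradicts
(\ref{lower}).\qed

\begin{theorem}\label{main}
Let $\Phi$ be a normal quasi-expectation on a von Neumann algebra $M$, with
range $B$. There is a positive $g\in G_M$ with
$$
\|g\|\,\|g^{-1}\|\le(1+\|\Phi\|_{cb}^2/4)^2
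$$
for which the following holds, where $N$ is the von Neumann algebra generated
by $gBg^{-1}$.
\begin{enumerate}
\item There is a central projection $q$ of $N$ such that
$b\mapsto gbg^{-1}q$ is an isomorphism of $B$ onto the von Neumann algebra
$Nq$. Its inverse is weak$^*$ continuous and completely bounded.
\item If $\Phi$ is faithful, then $gBg^{-1}=N$.
\end{enumerate}
\end{theorem}
\pf
Take $g$ from Proposition \ref{balance}. Replacing $\Phi$ by $L_g(\Phi)$, we
may assume that $g=1$ and that $\Phi$ is balanced. The set
$$
\{u\in M:\Phi(ux)=\Phi(u)\Phi(x)\mbox{ for all }x\in M\}
$$
is a weak$^*$ closed subalgebra. It contains $B$ by (\ref{bimod}) and $B^*$ by
Proposition \ref{mult}, so it contains $N$. Hence $\Phi|_N$ is a normal
homomorphism onto $B$. Its kernel is $N(1-q)$ for a central projection $q$ of
$N$. So $\Phi$ maps $Nq$ bijectively onto $B$, with inverse $b\mapsto bq$.
This proves item 1.

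Finally, $\Phi((1-q)x)=\Phi(1-q)\Phi(x)=0$ for all $x\in M$. If $\Phi$ is
faithful, then $q=1$ and $B=N$.\qed

\subsection{Similarity orbits and reductive structures.}

To return to the orbits ${\cal S}(E)$ we need a conditional expectation onto
$N$ which is normal and faithful.

\begin{lemma}\label{expect}
Let $M$ be $\sigma$-finite, and let $\Phi$ be a faithful normal
quasi-expectation on $M$ whose range $N$ is self-adjoint. Then $N$ is the
range of some $E\in{\cal E}(M)$.
\end{lemma}
\pf
Let $\varphi$ be a faithful normal state of $N$, with modular group $\sigma$.
Identify $M_*$ with Haagerup's space $L^1(M)$, which lies in an algebra of
measurable operators containing $M$ \cite{Te}. Write
$\varphi(\Phi(x))={\rm tr}(hx)$ with $h\in L^1(M)$.

Suppose that $p\in M$ is a projection with $hp=0$. Then
$\varphi(\Phi(px)n)={\rm tr}(hpxn)=0$ for all $x\in M$ and $n\in N$. Hence
$\Phi(pM)=0$ and $p=0$. So $|h|$ is nonsingular. It is the density of a
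faithful normal positive functional $\omega$, whose modular group is
$x\mapsto|h|^{it}x|h|^{-it}$.

Let $N_0$ be the weak$^*$ dense $*$-subalgebra of elements of $N$ with compact
spectrum for $\sigma$. For $n\in N_0$ the function $z\mapsto\sigma_z(n)\in N_0$
is entire of exponential type. The KMS condition and (\ref{bimod}) give
$hn=\sigma_{-i}(n)h$. Taking adjoints and using
$\sigma_z(n)^*=\sigma_{\bar z}(n^*)$, we also get $h^*n=\sigma_{-i}(n)h^*$ for
all $n\in N_0$. Therefore
$$
|h|^{2j}n=\sigma_{-2ij}(n)\,|h|^{2j},\qquad j=0,1,2,\ldots
$$
Let $\xi,\eta$ lie in the spectral subspace of $|h|$ for a compact subset of
$(0,\infty)$. The entire function
$$
F(z)=\langle n|h|^{-z}\xi,|h|^{\bar z}\eta\rangle
-\langle\sigma_{-iz}(n)\xi,\eta\rangle
$$
has exponential type, is bounded on the imaginary axis, and vanishes at
$0,2,4,\ldots$ By Carlson's theorem \cite[Chapter 9]{Bo}, $F=0$. Thus
$|h|^{it}n|h|^{-it}=\sigma_t(n)$, and $N$ is invariant under the modular group
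of $\omega$. Takesaki's theorem \cite{Ta} now provides a faithful normal
conditional expectation onto $N$.\qed

The third condition below says that $M_2({\cal K})$ is a horizontal space for
a reductive structure on $G_{M_2(M)}/G_{M_2(B)}$, in the sense used in
\cite{AS}.

\begin{theorem}\label{orbits}
Let $M$ be a $\sigma$-finite von Neumann algebra and $B\subseteq M$ a weak$^*$
closed subalgebra containing $1$. The following are equivalent.
\begin{enumerate}
\item $B$ is the range of a point of ${\cal S}(E)$, for some
$E\in{\cal E}(M)$.
\item $B$ is the range of a faithful normal quasi-expectation.
\item $M=B\oplus{\cal K}$, where ${\cal K}$ is a weak$^*$ closed subspace
containing no nonzero right ideal of $M$, the projection onto $B$ along
${\cal K}$ is completely bounded, and $M_2({\cal K})$ is invariant under
conjugation by $G_{M_2(B)}$.
\end{enumerate}
\end{theorem}
\pf
Clearly 1 implies 2, and 2 implies 3 with ${\cal K}=\ker\Phi$.

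Assume 3, and let $\Phi$ be the projection onto $B$ along ${\cal K}$. Both
summands are weak$^*$ closed, so $\Phi$ is weak$^*$ continuous on bounded
sets, and hence normal. Conjugation by ${\rm diag}(a,1)$, $a\in G_B$, shows
that $a{\cal K}\subseteq{\cal K}$ and ${\cal K}a^{-1}\subseteq{\cal K}$. Since
$G_B$ spans $B$, equation (\ref{bimod}) holds. This gives 2.

Assume 2. By Theorem \ref{main}, $N=gBg^{-1}$ is self-adjoint for some
$g\in G_M$. Lemma \ref{expect}, applied to $L_g(\Phi)$, gives
$E\in{\cal E}(M)$ with range $N$. The range of $L_{g^{-1}}(E)$ is $B$.\qed

\begin{example}\label{examples}\rm
(a) The theorem concerns ranges, and $\Phi$ itself need not lie in an orbit.
On $M_2({\mathbb C})$ take $\Phi(x)={\rm Tr}(hx)1$ with
$h={\rm diag}(2,-1)$. This is a faithful quasi-expectation onto the scalars,
but $h$ is not similar to a density matrix.

(b) Faithfulness is needed in item 2 of Theorem \ref{main}. Let $M_0$ be a von
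Neumann algebra which is not the direct sum of a finite one and an injective
one. By Pisier and Roydor \cite[Theorem 13.4]{PR}, there is a unital completely
bounded homomorphism $\theta$ from a C$^*$-algebra $A$ into $M_0$ which no
element of $G_{M_0}$ conjugates to a $*$-homomorphism. Extend $\theta$ normally
to $N=A^{**}$. On $M=N\oplus M_0$, the map $\Phi(x,w)=(x,\theta(x))$ is a
normal quasi-expectation onto the graph $B$ of $\theta$. For
$g=(g_1,g_2)\in G_M$, the algebra $gBg^{-1}$ is the graph of
$k\theta(\cdot)k^{-1}$, where $k=g_2\theta(g_1)^{-1}$. So it is never
self-adjoint.
\end{example}

\subsection{The general case.}

\begin{theorem}\label{general}
Let $B$ be the range of a quasi-expectation $\Phi$ on a unital C$^*$-algebra
$C$.
\begin{enumerate}
\item $B^{**}$ is isomorphic to a von Neumann algebra, by a map which is
weak$^*$ continuous and completely bounded in both directions.
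\item For every unital completely bounded homomorphism $\theta:B\to B(H)$, the
weak$^*$ closure of $\theta(B)$ is similar to a von Neumann algebra.
\end{enumerate}
In particular, if $C\subseteq B(H)$ unitally and $B$ is weak$^*$ closed, then
$B$ is similar to a von Neumann algebra.
\end{theorem}
\pf
The map $\Phi^{**}$ is a normal completely bounded idempotent on $C^{**}$. Its
range is the weak$^*$ closure of $B$, which is $B^{**}$. It satisfies
(\ref{bimod}) by separate weak$^*$ continuity of the product. So item 1
follows from Theorem \ref{main}.

The homomorphism $\theta$ extends to a weak$^*$ continuous completely bounded
homomorphism on $B^{**}$ \cite[Section 2.5]{BL}. By item 1 we may regard the
extension as defined on a von Neumann algebra. A unital completely bounded
homomorphism of a C$^*$-algebra into $B(H)$ is similar to a $*$-homomorphism
\cite{Ha}, and here that $*$-homomorphism is normal. So the range of the
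extension is similar to a von Neumann algebra. This range is then weak$^*$
closed, and it contains $\theta(B)$ as a weak$^*$ dense subspace.\qed

Recall that a weak$^*$ closed algebra $A\subseteq B(H)$ is
{\it Connes-amenable} if every weak$^*$ continuous derivation of $A$ into a
normal dual Banach bimodule is inner. Algebras with a normal virtual diagonal
have this property \cite[Section 4.4]{Ru}.

\begin{corollary}\label{connes}
Let $A\subseteq B(H)$ be a weak$^*$ closed Connes-amenable algebra containing
$1$. Then $A$ is similar to an injective von Neumann algebra.
\end{corollary}
\pf
By \cite[Theorem 4.4.11]{Ru}, the commutant of a weak$^*$ continuous
representation of a Connes-amenable algebra is the range of a bounded bimodule
projection. Applied to $A\otimes1$ on $H\otimes\ell^2$, this gives such a
projection $\Psi$ onto $A'\bar\otimes B(\ell^2)$. Modularity over the matrix
units shows that $\Psi(x\otimes e_{ij})=\Phi(x)\otimes e_{ij}$ for a map $\Phi$
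with $\|\Phi\|_{cb}\le\|\Psi\|$. Thus $\Phi$ is a quasi-expectation on $B(H)$
with range $A'$. By Theorem \ref{general} we may assume, after a similarity,
that $A'$ is a von Neumann algebra. It is injective by \cite{BP}, and
therefore so is $A''$.

It remains to see that $A=A''$; the argument is that of \cite{Gi}. Let
$W\subseteq H\otimes\ell^2$ be a closed subspace invariant under $A\otimes1$,
and let $p$ be its orthogonal projection. The operators $X=pX(1-p)$ form a
normal dual $A$-bimodule, and $a\mapsto[p,a\otimes1]$ is a weak$^*$ continuous
derivation into it. If $X$ implements this derivation, then $p-X$ is an
idempotent onto $W$ which commutes with $A\otimes1$. Hence $W$ is invariant
under $A''\otimes1$. Taking $W$ cyclic shows that $A''$ lies in the
$\sigma$-strong closure of $A$, which is $A$.\qed

\begin{remark}\rm
Gifford's conjecture in full is not proved here. Complemented invariant
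subspaces provide cut-offs like those of Lemma \ref{cutoff}, but not the linear
map $\Gamma$ on which identity (\ref{key}) rests. Two further questions remain
open. We do not know whether complete boundedness of $\Phi$ can be weakened to
boundedness, or whether in Theorem \ref{general} the algebra $B$ itself is
always isomorphic to a C$^*$-algebra.
\end{remark}

\noindent AMS Classification Numbers: 46L10, 46L07 and 47L30.

\end{document}
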